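# Violations of local equilibrium and linear response to all orders in classical lattice theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\phi^4$ theory and the FPU $\beta$ model between two Langevin heat baths, with Hamiltonian dynamics in the interior and no expansion in the coupling. In any dimension and at any temperature, the state of a finite lattice is shown to have an expansion to all orders in the temperature difference. In the FPU model the series converges and continues analytically over the whole physical range. In $\phi^4$ theory, where no spectral gap is available, it is of Gevrey type and holds up to stretched-exponentially long times. We deduce, at the mid-plane, the even-power law for the violations of local equilibrium and linear response that Aoki and Kusnezov found numerically. We also show that this law is not a local one.

## I. Introduction

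A system that carries heat is not exactly in local equilibrium, and its current need not be linear in the gradient. One would like to obtain both defects from the equations of motion alone. Aoki and Kusnezov [1] measured them in $\phi^4$ theory and the FPU $\beta$ model. They found that an observable $\mathcal A$ departs from its local equilibrium value as

$$\delta_{\mathcal A}=C_{\mathcal A}\left(\frac{\nabla T}{T}\right)^2+C'_{\mathcal A}\left(\frac{\nabla T}{T}\right)^4+\cdots, \tag{1}$$

with coefficients that grow with the size of the system. They had no derivation of (1), and noted that the analogous dependence in shear flow has been argued to be non-analytic.

Exact results exist for simpler dynamics. Stochastic models have correlations quadratic in the driving [2], harmonic lattices are solvable [3], and their first anharmonic correction is known [4]. Non-perturbative results for Hamiltonian chains require, essentially, springs that grow at least as fast as the pinning. Under this condition one has steady states and exponential relaxation [5–8]. One also has perturbation theory in the temperature difference for asymptotically quadratic potentials [5], and linear response [7,9]. The recent bounds of [10] are uniform in the size but need weak anharmonicity.

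The $\phi^4$ theory violates this condition, and its breathers release their energy very slowly. Hairer and Mattingly [11] constructed a steady state for three oscillators. They also proved that with five or more, zero lies in the essential spectrum of the generator, even at equilibrium. We know of no published derivation of response theory for this model at general size, even at first order.

In this work, we obtain the response of both models to all orders. The principal result is Theorem 1, for $\phi^4$ theory. We create a gap by modifying the dynamics above an energy $E$. This gives a convergent series whose radius is a power of $1/E$, at the price of an error exponentially small in $E$. We then remove the modification. Theorem 2 settles the question of analyticity for the unpinned FPU lattice. Theorems 3 and 4 derive (1) and delimit its validity. We do not derive the linear growth of the coefficients with size reported in [1].

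## II. The systems

The sites are $r=(x,r_\perp)$ with $0\le x\le L$, where $L=2d\ge4$. Each layer is periodic, of any dimension, and has $n_\perp$ sites. We put $\phi=0$ at $x=-1,L+1$ and take

$$H=\sum_r\left[\frac{\pi_r^2}{2}+\frac\lambda4\phi_r^4\right]+\sum_{\langle rr'\rangle}V(\phi_r-\phi_{r'}),\qquad V(y)=\frac{y^2}{2}+\frac\beta4y^4 .$$

The $\phi^4$ theory has $(\lambda,\beta)=(1,0)$. The FPU model has $(\lambda,\beta)=(0,1)$, with the quartic term taken bond by bond.

Sites of the two end layers are labeled $b$. Only these feel an additional force $-\gamma\pi_b+\sqrt{2\gamma T_b}\,\dot W_b$, with $\gamma>0$ and independent white noises $\dot W_b$. These Langevin baths replace the deterministic thermostats of [1]. We write

$$T_b=T(1+s_b\epsilon),\qquad s_b=-1\ \ (x=0),\qquad s_b=+1\ \ (x=L),$$

so that the physical range is $-1<\epsilon<1$.

Rescaling the fields by $\sqrt T$ sets the mean temperature to one and the nonzero coupling to $T$. We use these units from now on. Positive constants $C,c$ may depend on the lattice, on $\gamma$ and on an arbitrary upper bound for $T$. They are uniform as $T\to0$.

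Let $z=(\phi,\pi)$, let $X$ be the Hamiltonian vector field, and let $\partial_b=\partial/\partial\pi_b$. The process $Z_t$ has transition kernel $P^\epsilon_t$ and generator

$$\mathcal L_\epsilon=X+\gamma\sum_b(T_b\partial_b^2-\pi_b\partial_b).$$

Direct computation gives $\mathcal L_\epsilon e^{H/4}\le Ce^{H/4}$ and $\mathcal L_\epsilon(1+H)^k\le C_k(1+H)^{k-1}$. So the process exists for all times, and for integer $k$

$$\mathbb E_z(1+H(Z_t))^k\le C_k(1+H(z)+t)^k. \tag{2}$$

The Gibbs measure is $\mu\propto e^{-H}dz$. The Hessian of $H$ is at least $c$, and $\mu(H>E)\le Ce^{-E/2}$. We write $\chi_E$ for the indicator of $\{H>E\}$.

We shall use the following *bracket property*: $X$ and the $\partial_b$ of either one end layer generate all directions. Indeed, $[\partial_{\pi_r},X]=\partial_{\phi_r}$, and $[\partial_{\phi_r},X]$ reaches the momentum in the next layer with coefficient $V''\ge1$. In particular, a distribution annihilated by these fields is constant, and Hörmander's theorem [12] applies.

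Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$, where $X$ is antisymmetric and $\partial_b^*=\pi_b-\partial_b$. Define

$$\mathcal D(f)=\gamma\sum_b\|\partial_bf\|^2,\qquad \|f\|_+^2=\|f\|^2+\mathcal D(f).$$

Let $\mathcal V$ be the space with norm $\|\cdot\|_+$, let $\mathcal V^*$ be its dual with norm $\|\cdot\|_-$, and let $\mathcal W=\{f\in\mathcal V:Xf\in\mathcal V^*\}$. A density relative to $\mu$ obeys $\partial_tf=G_\epsilon f$, where

$$G_\epsilon=G_0+\epsilon B,\qquad G_0=-X-\gamma\sum_b\partial_b^*\partial_b,\qquad B=\gamma\sum_bs_b(\partial_b^*)^2 .$$

Since $\|\partial_b^*f\|^2=\|\partial_bf\|^2+\|f\|^2$, the operator $B:\mathcal V\to\mathcal V^*$ is bounded, and

$$|(f,Bf)|\le\mathcal D(f)+C\,\mathcal D(f)^{1/2}\|f\|. \tag{3}$$

This is the usual variational setting for kinetic equations [13]. Test functions are dense in $\mathcal W$ and in its space-time analog. To see this, multiply by a cutoff $\eta(H/R)$, which commutes with $X$ and has $\partial_b\eta=O(R^{-1/2})$, and then mollify using Friedrichs' lemma. Hence energy estimates are legitimate, with no contribution from $X$.

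By (3) and Lions' existence theorem [14], the following hold for complex $|\epsilon|<1$.

- The equation $\partial_tf=G_\epsilon f+F$, with $F\in L^2_t\mathcal V^*$ and data in $L^2(\mu)$, has a unique solution in $C_tL^2\cap L^2_t\mathcal V$. It is holomorphic in $\epsilon$. A bounded operator may be added to $G_\epsilon$.
- The map $\Lambda-G_\epsilon:\mathcal W\to\mathcal V^*$ is invertible for large $\Lambda$.

For real $\epsilon$, the semigroup $e^{tG_\epsilon}$ evolves the law of the process, and therefore contracts $L^1(\mu)$. This is checked by pairing the solution at time $s$ with $\eta(H/R)P^\epsilon_{t-s}u$, for a test function $u$, and letting $R\to\infty$.

## III. Near equilibrium behavior

For a signed measure put $|\nu|_k=\int(1+H)^kd|\nu|$, and identify a density $f$ with $f\mu$. These norms control all polynomial observables.

**Theorem 1 ($\phi^4$ theory).** *Let $\sigma=L/2+1$. There are functions $f_0=1,f_1,f_2,\dots$ with the following property. For each $k$ there are $C,c>0$ such that, for all $n\ge1$,*

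$$|f_n|_k\le C^{n+1}n!^\sigma,\qquad \Big|P^\epsilon_t(z,\cdot)-\sum_{j<n}\epsilon^jf_j\mu\Big|_k\le C^{n+1}n!^\sigma|\epsilon|^n, \tag{4}$$

*whenever*

$$0<|\epsilon|\le c,\qquad H(z)\le c|\epsilon|^{-1/\sigma},\qquad |\epsilon|^{-3}\le t\le\exp\big(c|\epsilon|^{-1/\sigma}\big). \tag{5}$$

Optimizing over $n$ leaves an error $C\exp(-c|\epsilon|^{-1/\sigma})$. Throughout (5), the state is thus independent of the time and of the initial condition to all orders in $\epsilon$.

The existence of a steady state is not assumed. However, any family of steady states whose energy moments stay bounded as $\epsilon\to0$ has the same expansion, with remainders $O(\epsilon^n)$. To see this, integrate (4) at $t=|\epsilon|^{-3}$ against the steady state. The initial conditions excluded by (5) contribute less than any power of $\epsilon$, by (2) and Markov's inequality.

**Theorem 2 (FPU model).** *There is a unique steady state for every pair of positive bath temperatures, and its polynomial averages are jointly real analytic in that pair. At fixed $T$, its density $f_\epsilon$ extends to an $L^2(\mu)$-valued meromorphic function on $|\epsilon|<1$ with no real poles. Near zero,*

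$$f_\epsilon=\sum_{n\ge0}\epsilon^nf_n,\qquad f_n=(-G_0^{-1}B)^n1,\qquad \|f_n\|\le C^n,$$

*where the inverse is taken on functions of mean zero.*

Let us begin with $\phi^4$ theory. We first bound the cost of influencing the interior from the ends. Derivative formulas built from explicit controls were used for degenerate diffusions by Guillin and Wang [15]. What we need here is a bound polynomial in the energy.

**Lemma 1.** *Let $|\epsilon|\le\frac12$ and $\frac12\le t\le1$. For real smooth $u$, bounded together with its gradient,*

$$|\nabla P^\epsilon_tu(z)|^2\le C(1+H(z))^{2\sigma}\,\big[P^\epsilon_tu^2-(P^\epsilon_tu)^2\big](z).$$

*Proof.* Put $\omega=(1+H)^{1/4}$ and $\psi=\sqrt\lambda\,\phi$. Then $|\psi|\le C\omega$ and $|\dot\psi|\le C\omega^2$. In the interior, $\ddot\psi=\Delta\psi-\psi^3$, with $\Delta$ the lattice Laplacian.

Let $\rho(x)=\min(x,L-x)$ be the depth of layer $x$. By induction on $j$, the time derivative $\psi_x^{(j)}$ exists for $j\le2\rho(x)+1$. It is a polynomial in the current state and is bounded by $C\omega^{j+1}$.

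A perturbation $v$ of the trajectory obeys

$$\ddot v_x=v_{x+1}+v_{x-1}-M_xv_x,\qquad M_x=2-\Delta_\perp+3\psi_x^2. \tag{6}$$

On the end layers we add $-\gamma\dot v+h$ to the right side, where $h$ is a control force. Given a vector $\xi$, we construct an adapted $h$ that takes $(v,\dot v)$ from $\xi$ at time $0$ to zero at time $t$.

Let $\bar v$ be the solution with $h=0$ and data $\xi$. For $j\le2\rho(x)+1$, the derivative $\bar v_x^{(j)}(0)$ is determined by $z$ and $\xi$, and is at most $C\omega(z)^j|\xi|$. On the two layers $x=d,d+1$, choose $v_x$ to be polynomials in time, by Hermite interpolation. We require them to match these initial derivatives, and to vanish at time $t$ with their first $2d+1$ derivatives. All their derivatives on $[0,t]$ are then bounded by $Y=C\omega(z)^{2d+1}|\xi|$.

Now solve (6) outwards:

$$v_{x-1}=\ddot v_x+M_xv_x-v_{x+1}\quad(x=d,\dots,1),$$
$$v_{x+1}=\ddot v_x+M_xv_x-v_{x-1}\quad(x=d+1,\dots,L-1).$$

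Induction on the layers shows that $v_x$ has $2\rho(x)+2$ continuous derivatives, with

$$|v_x^{(j)}(s)|\le C\,\omega(Z_s)^{2(d-\rho(x))+j}\,Y .$$

Each step uses at most $2\rho(x)$ derivatives of $\psi_x$, and these exist. The same induction shows that the derivatives of order at most $2\rho(x)+1$ agree with those of $\bar v_x$ at time $0$ and vanish at time $t$.

The equations on the end layers now define an adapted $h$ with $|h(s)|\le C\omega(Z_s)^{2d+2}Y$. By (2),

$$\mathbb E_z\int_0^t|h|^2ds\le C(1+H(z))^{2d+3/2}|\xi|^2 .$$

Shifting the initial point along $\xi$ and the force along $h$ leaves $Z_t$ unchanged to first order. Integration by parts on Wiener space therefore gives

$$\xi\cdot\nabla P^\epsilon_tu(z)=-\mathbb E_z\Big[u(Z_t)\sum_b\int_0^t\frac{h_b\,dW_b}{\sqrt{2\gamma T_b}}\Big].$$

This step is justified because the linearized flow is bounded by $\exp(C\int_0^1\omega^2ds)$, which has all moments by the bound on $\mathbb E e^{H/4}$. The stochastic integral has mean zero. Cauchy–Schwarz and $2d+\frac32<2\sigma$ finish the proof. ∎

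The set $\{H\le E\}$ is convex, so $\mu$ restricted to it has a Poincaré constant independent of $E$ [16]. Fix $E_0\ge2$ with $\mu(H\le E_0)\ge\frac12$. For $E\ge E_0$ and $u$ of mean zero, it follows that

$$\|u\|^2\le C\int_{H\le E}|\nabla u|^2d\mu+3\|\chi_Eu\|^2 .$$

Apply this to $u=e^{tG_0}f$, noting that $e^{tG_0}$ is $P^0_t$ conjugated by momentum reversal. Integrating Lemma 1 against $\mu$ gives, for $f$ of mean zero and $\frac12\le t\le1$,

$$\|f\|^2\le CE^{2\sigma}\big(\|f\|^2-\|e^{tG_0}f\|^2\big)+3\|\chi_Ee^{tG_0}f\|^2. \tag{7}$$

This is a weak Poincaré inequality in the spirit of [17]. Its last term is the obstruction to a gap, and we remove it by damping high energies. Put

$$\Pi f=f-\mu(f),\qquad K_E=\Pi\chi_E\Pi,\qquad S_t=e^{t(G_\epsilon-K_E)} .$$

The semigroup $S_t$ preserves the mean.

**Lemma 2.** *There is $c_0>0$ such that, for $E\ge E_0$, complex $|\epsilon|<r_E:=c_0E^{-\sigma}$ and $f$ of mean zero,*

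$$\|S_tf\|\le Ce^{-ctE^{-2\sigma}}\|f\| .$$

*Proof.* Define

$$I=\int_0^1\big[\mathcal D(S_tf)+\|\chi_ES_tf\|^2\big]dt,\qquad I'=I+|\epsilon|^2\|f\|^2 .$$

For $|\epsilon|\le\frac14$, the energy estimate and (3) give $\|S_tf\|\le C\|f\|$ on $[0,1]$, and

$$\|S_1f\|^2\le\|f\|^2-I+C|\epsilon|^2\|f\|^2. \tag{8}$$

The difference $w_t=S_tf-e^{tG_0}f$ starts at zero and solves $\partial_tw=G_0w+F$, with $F=(\epsilon B-K_E)S_tf$. We have $\int_0^1\|F\|_-^2dt\le CI'$, and so

$$\sup_{t\le1}\|w_t\|^2+\int_0^1\mathcal D(w_t)\,dt\le CI' .$$

Consequently, for $t\le1$,

$$\|f\|^2-\|e^{tG_0}f\|^2=2\int_0^t\mathcal D(e^{sG_0}f)\,ds\le CI' .$$

Choose $t\in[\frac12,1]$ with $\|\chi_ES_tf\|^2\le2I$. Then also $\|\chi_Ee^{tG_0}f\|^2\le CI'$, and (7) yields $\|f\|^2\le CE^{2\sigma}I'$.

For small $c_0$ this implies $I\ge cE^{-2\sigma}\|f\|^2$. Then (8) gives $\|S_1f\|^2\le(1-cE^{-2\sigma})\|f\|^2$, which we iterate. ∎

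The modified evolution therefore has the stationary solution

$$f^E_\epsilon=\lim_{t\to\infty}S_t1=1+\epsilon\int_0^\infty S_tB1\,dt,\qquad B1=\gamma\sum_bs_b(\pi_b^2-1).$$

It is holomorphic in $|\epsilon|<r_E$, and $\|f^E_\epsilon\|\le CE^\sigma$ there. We next compare it with the true dynamics.

**Lemma 3.** *For each $k$ there are $C,c>0$ such that*

$$|P^\epsilon_t(z,\cdot)-f^E_\epsilon\mu|_k\le Ce^{-cE}$$

*for $E\ge E_0$, real $|\epsilon|<r_E$, $H(z)\le cE$ and $E^{2\sigma+2}\le t\le e^{cE}$.*

*Proof.* Let $H(z)\le\delta E$, and let $f\mu$ be $\mu$ conditioned on the ball of radius $e^{-\delta E}$ about $z$. On this ball $H\le C(1+\delta E)$. Hence $\|f\|\le Ce^{C\delta E}\le Ce^{E/8}$, for a fixed small $\delta$. By Lemma 1, for $t\ge1$,

$$|P^\epsilon_t(z,\cdot)-(e^{tG_\epsilon}f)\mu|_0\le CE^\sigma e^{-\delta E}.$$

Lemma 2 gives $\|S_sf\|\le Ce^{E/8}$ for all $s$, and $\|S_tf-f^E_\epsilon\|\le Ce^{E/8-cE^2}$ for $t\ge E^{2\sigma+2}$. Also,

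$$|K_Eu|_0\le2\mu(H>E)^{1/2}\|u\|\le Ce^{-E/4}\|u\| .$$

Duhamel's formula and the $L^1$ contraction of the true dynamics give

$$|e^{tG_\epsilon}f-S_tf|_0\le\int_0^t|K_ES_sf|_0\,ds\le Cte^{-E/8}.$$

This proves the case $k=0$. In general, use $|\nu|_k^2\le|\nu|_0|\nu|_{2k}$. The last factor is polynomial in $E$ and $t$, by (2) and $\|f^E_\epsilon\|\le CE^\sigma$. It is absorbed by reducing $c$. ∎

*Proof of Theorem 1.* We patch the holomorphic approximations together, much as in the Ramis–Sibuya criterion for Gevrey series [18]. Put

$$E_i=2^iE_0,\qquad r_i=r_{E_i},\qquad \Delta_0=f^{E_0}_\epsilon,\qquad \Delta_i=f^{E_i}_\epsilon-f^{E_{i-1}}_\epsilon .$$

On the disc $|\epsilon|<r_i$ we have $|\Delta_i|_k\le CE_i^\sigma$. On its real diameter we have $|\Delta_i|_k\le Ce^{-cE_i}$. This follows from Lemma 3 with $z=0$ and $t=E_i^{2\sigma+2}$, the finitely many small $i$ being absorbed in $C$.

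The function $\log|\Delta_i|_k$ is subharmonic. In each half disc, the harmonic measure of the diameter is bounded below at points with $|\epsilon|\le r_i/2$. Therefore, with a smaller $c$,

$$|\Delta_i|_k\le Ce^{-cE_i}\qquad\text{for complex }|\epsilon|\le r_i/2 .$$

By Cauchy's estimate, the Taylor coefficients obey $|\Delta_{i,n}|_k\le Ce^{-cE_i}(2/r_i)^n$. Define $f_n=\sum_i\Delta_{i,n}$. Maximizing $E^{\sigma n}e^{-cE/2}$ over $E$ shows that

$$\sum_ie^{-cE_i}(4/r_i)^n\le C^{n+1}n!^\sigma, \tag{9}$$

which proves the first bound in (4).

Given $\epsilon$, let $l$ be the largest index with $|\epsilon|\le r_l/4$. Then $E_l\asymp|\epsilon|^{-1/\sigma}$. Since $\sigma\ge3$, conditions (5) imply those of Lemma 3 at $E=E_l$. The error in (4) consists of three parts:

- the Taylor remainders of $\Delta_i$ for $i\le l$;
- the Taylor polynomials of $\Delta_i$ for $i>l$, where $4|\epsilon|/r_i>1$;
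- the error of Lemma 3, which we assign to $i=l+1$.

Each contribution is at most $Ce^{-cE_i}(4|\epsilon|/r_i)^n$. Summing with (9) completes the proof. ∎

We now turn to the FPU model, where high energies need no artificial damping. The high-energy scaling below follows the idea of Rey-Bellet and Thomas [7].

**Lemma 4.** *In the FPU model, for $f\in\mathcal W$ and $E\ge2$,*

$$\|\chi_Ef\|^2\le CE^{-1}\|f\|_+^2+C(1+\beta E)^{-1/4}\|Xf\|_-\|f\|_+ .$$

*Proof.* Put $\tau=(1+\beta H)^{-1/4}$. Rescale a Hamiltonian orbit by $\phi=\tau\sqrt H\,\tilde\phi$, $\pi=\sqrt H\,\tilde\pi$ and $t=\tau\tilde t$. The rescaled orbit has energy one and bond potential $\tau^2y^2/2+(1-\tau^4)y^4/4$. These energy shells form a compact family for $\tau\in[0,1]$.

On none of them can all $\tilde\pi_b$ vanish during a time interval. The bond force is strictly increasing, so a layer at rest would force the next to be at rest. The whole lattice would then sit at the minimum of its potential, which has energy zero.

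Let $w=\sum_b\pi_b^2/H$ and let $\Phi_s$ be the Hamiltonian flow. By compactness, $\tau^{-1}\int_0^\tau w\circ\Phi_s\,ds\ge c$. Hence

$$m=\int_0^\tau\Big(1-\frac s\tau\Big)w\circ\Phi_s\,ds\qquad\text{satisfies}\qquad w+Xm\ge c .$$

The ratio $m/\tau$ is a smooth function of $\tau$ and the rescaled variables. Thus $|m|+|\partial_bm|\le C\tau$ for $H\ge1$.

Take a cutoff $\eta(H/E)\ge0$ that vanishes for $H\le E/2$ and equals one for $H\ge E$. Then

$$c\|\chi_Ef\|^2\le\mu(\eta w|f|^2)-2\,\mathrm{Re}\,(Xf,\eta mf).$$

Since $\pi_b=\partial_b+\partial_b^*$, we have $\|\pi_bf\|\le C\|f\|_+$. This bounds the first term, and the estimates on $m$ bound the second. ∎

*Proof of Theorem 2.* We use the inequality underlying Hörmander's theorem [12]. On compact sets, it bounds a Sobolev norm of positive order by $C(\|f\|_++\|Xf\|_-)$, uniformly over our compact family of vector fields. With Lemma 4, it shows that $\mathcal W\subset L^2(\mu)$ is a compact embedding when $\beta>0$.

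It also gives, uniformly down to $\beta=0$,

$$\|f\|\le C\big(\mathcal D(f)^{1/2}+\|Xf\|_-\big)\qquad\text{if }\mu(f)=0. \tag{10}$$

Otherwise there would be a sequence of unit vectors, with converging couplings, along which the right side tends to zero. A subsequence converges locally in $L^2$, and Lemma 4 prevents any loss of norm at infinity. The limit has norm one and mean zero, yet is annihilated by $X$ and all $\partial_b$. This contradicts the bracket property.

Next, no two steady states are mutually singular. A steady state has a smooth density, so its support $\Sigma$ has positive volume. By the support theorem [19], controlled trajectories cannot leave $\Sigma$. The control system does not depend on the bath temperatures, so the equilibrium process cannot leave $\Sigma$ either. Thus $1_\Sigma$ is invariant in $L^2(\mu)$, and the energy identity and the bracket property make it constant. Every stationary density is therefore positive on a dense open set, and any two such sets meet.

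The positive and negative parts of an invariant signed measure are themselves invariant. It follows that a steady state is unique, and that for real $\epsilon$ the operator $G_\epsilon$ is injective on functions of mean zero.

Restrict $G_\epsilon:\mathcal W\to\mathcal V^*$ to mean zero. It differs from the invertible map $G_\epsilon-\Lambda$ by a compact operator. It is thus a holomorphic Fredholm family of index zero on $|\epsilon|<1$, invertible for real $\epsilon$. By the analytic Fredholm theorem,

$$f_\epsilon=1-\epsilon\,G_\epsilon^{-1}B1$$

is meromorphic with no real poles. For real $\epsilon$ it is invariant with mass one. Its negative part vanishes by the preceding paragraph, so it is the steady state.

The same argument applies when the two baths have independent parameters $\epsilon_1,\epsilon_2$ in the unit disc. As $T$ is arbitrary, this proves joint analyticity everywhere.

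Finally, if $G_0f=F$ with $\mu(f)=0$, then

$$\mathcal D(f)\le\|F\|_-\|f\|_+,\qquad \|Xf\|_-\le\|F\|_-+C\mathcal D(f)^{1/2}.$$

By (10), $\|f\|_+\le C\|F\|_-$. The Neumann series gives the formula and the bound for $f_n$. ∎

In both models, for every polynomial $u$ and $n\ge1$,

$$\mu(f_n)=0,\qquad \mu(f_n\mathcal L_0u)+\gamma\sum_bs_b\,\mu(f_{n-1}\partial_b^2u)=0. \tag{11}$$

For the FPU model this is stationarity. For $\phi^4$ theory, note that $\mu(f^E_\epsilon\mathcal L_\epsilon u)=\mu(uK_Ef^E_\epsilon)=O(e^{-cE})$ on the disc $|\epsilon|<r_E$. Take Taylor coefficients and let $E=E_i\to\infty$.

## IV. Breakdown of local equilibrium and linear response

Let $\langle\cdot\rangle$ denote the FPU steady state, or any $\phi^4$ state in the range (5). We suppress a fixed transverse coordinate and write $T(x)=\langle\pi_x^2\rangle$. At the mid-plane, the gradient and the heat current are

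$$\nabla T=\tfrac12[T(d+1)-T(d-1)],\qquad J=-\tfrac12\big\langle\pi_d\,[V'(\phi_{d+1}-\phi_d)+V'(\phi_d-\phi_{d-1})]\big\rangle .$$

Reflection through the mid-plane reverses $\epsilon$. The coefficients $f_n$ are unique, so $f_n$ has parity $(-1)^n$ under this reflection and is invariant under transverse translations. Hence

$$J=J_1\epsilon+J_3\epsilon^3+\cdots,\qquad \nabla T=\theta_1\epsilon+\theta_3\epsilon^3+\cdots .$$

Following [1], we measure the violations by

$$\delta_{LE}=\frac{\langle\pi_d^4\rangle}{T(d)^2}-3,\qquad \delta_{LR}=\frac{J}{-\kappa\nabla T}-1,\qquad \delta_{\mathcal A}=\frac{\langle\mathcal A\rangle}{\langle\mathcal A\rangle_{\mathrm{eq},T(d)}}-1 .$$

Here $\kappa=-J_1/\theta_1$ is the linear response conductivity of the same lattice at the same mean temperature. The observable $\mathcal A$ is any reflection-even polynomial with nonzero Gibbs average, such as the mid-plane energy density.

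**Theorem 3.** *In both models and at every $T$, one has $J_1<0$. The quantities $\delta_{LE}$, $\delta_{\mathcal A}$ and $J/(J_1\epsilon)-1$ have expansions in $\epsilon^2$, or equivalently in $J^2$, with no constant term. If $\theta_1\ne0$, then (1) holds to all orders for $\delta_{LE}$, $\delta_{LR}$ and $\delta_{\mathcal A}$, with expansion parameter $\nabla T/T(d)$ and*

$$C_{LE}=\frac{\mu\big(f_2\,(\pi_d^4-6\pi_d^2+3)\big)}{\theta_1^2},\qquad C_{LR}=\frac1{\theta_1^2}\left(\frac{J_3}{J_1}-\frac{\theta_3}{\theta_1}\right).$$

*The series converge near equilibrium in the FPU model. In $\phi^4$ theory they are asymptotic, uniformly over (5).*

*Proof.* Reflection-even averages have even expansions, and Gibbs averages are analytic in the temperature. An odd series with nonzero linear term has an odd inverse. Everything therefore follows from Theorems 1 and 2 once we show that $J_1<0$.

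Apply (11) to the energy on the left of the mid-plane, counting half of the mid-plane terms. This equates the current with the input from the left bath. By reflection symmetry,

$$-2n_\perp J_1=2\gamma n_\perp-\mu(f_1B1).$$

In $\phi^4$ theory, let $f$ be the first Taylor coefficient of $f^E_\epsilon$. In the FPU model, take $f=f_1$ and omit $K_E$ and $\chi_E$. Pairing $(G_0-K_E)f=-B1$ with $f$ gives

$$\mathcal D(f)+\|\chi_Ef\|^2=\mu(fB1)=\gamma\sum_bs_b(\pi_b,\partial_bf).$$

Therefore

$$2\gamma n_\perp-\mu(fB1)=\gamma\sum_b\|\partial_bf-s_b\pi_b\|^2+\|\chi_Ef\|^2 .$$

As $E=E_i\to\infty$, we have $f\to f_1$ in every norm $|\cdot|_k$. Thus $J_1\le0$.

If $J_1=0$, then $\partial_bf_1=s_b\pi_b$ and $G_0f_1=-B1$ in the sense of distributions, so $Xf_1=0$. The bracket property for the right layer makes $f_1-H$ constant. For the left layer it makes $f_1+H$ constant. This is a contradiction. ∎

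## V. Towards the dependence on position and size

It remains to check that $\theta_1$ is nonzero and that the quadratic term in (1) can actually occur. With $y=(\phi_{d+1}-\phi_{d-1})/2$, consider

$$\delta_W=\frac{\langle\pi_d^2y^2\rangle}{\langle\pi_d^2\rangle\langle y^2\rangle}-1 .$$

This vanishes in a local Gibbs state, where momenta and fields are independent. It has an expansion (1) by the argument of Theorem 3, with leading coefficient $C_W$.

**Theorem 4.** *Fix the lattice and $\gamma$. The following hold in the FPU model for all $T$ outside a discrete set, and in $\phi^4$ theory for all sufficiently small $T$.*

*(a) $\theta_1\ne0$ and $C_W\ne0$.*

*(b) For $0<x<L$ with $x\ne d$, the average $\langle\pi_{x-1}\pi_{x+1}\rangle$ has a nonzero term linear in $\epsilon$.*

*Moreover, at fixed transverse size, $\lim_{T\to0}C_W\asymp e^{2\alpha_0L}$ as $L\to\infty$, where $\cosh\alpha_0=1+1/(2\gamma^2)$.*

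*Proof.* For each polynomial $u$, the numbers $\mu(f_nu)$ stay bounded as $T\to0$, because our constants are uniform. Their limit points satisfy (11) for the harmonic lattice.

That lattice has no undamped motion, by the argument in Lemma 4. Its drift matrix is therefore stable, and its generator is invertible on polynomials modulo constants. Hence (11) has a unique solution, and the limits are the Taylor coefficients of the Gaussian steady state of [3].

We recall this state. For a transverse mode with eigenvalue $m_\perp^2$ of $-\Delta_\perp$, put

$$2\cosh\alpha=2+m_\perp^2+\gamma^{-2},\qquad \zeta_j=\frac{\sinh[(L+1-j)\alpha]}{\sinh[(L+1)\alpha]} .$$

Its covariances, which can be checked by substitution in the stationary equations, are

$$\langle\phi_x\phi_{x'}\rangle=\langle\phi_x\phi_{x'}\rangle_{\rm eq}-\epsilon\,\zeta_{x+x'+1},\qquad \langle\phi_x\pi_{x'}\rangle=\frac\epsilon\gamma\,\mathrm{sgn}(x-x')\,\zeta_{|x-x'|},$$

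$$\langle\pi_x\pi_{x'}\rangle=\delta_{xx'}\big[1+\epsilon(\delta_{xL}-\delta_{x0})\big]+\frac{\epsilon}{\gamma^2}\,\zeta_{x+x'+1}.$$

Let a bar denote the average over transverse modes. In the limit $T\to0$ we obtain

$$J_1=-\frac{\overline{\zeta_1}}{\gamma},\qquad \theta_1=-\frac1{\gamma^2}\overline{\left(\frac{\sinh2\alpha}{\sinh[(L+1)\alpha]}\right)},\qquad C_W=\frac{2J_1^2}{\mu(y^2)\,\theta_1^2}.$$

The last formula uses Wick's theorem and $\langle\pi_dy\rangle=-J$. The linear coefficient in (b) is $\gamma^{-2}\overline{\zeta_{2x+1}}$, and $\zeta_{2x+1}$ has the sign of $d-x$ for every mode.

All these limits are nonzero, which proves (a) and (b) for small $T$. In the FPU model the Taylor coefficients are real analytic in $T$ by Theorem 2, so their zeros are discrete.

Finally, $|J_1|$ and $\mu(y^2)$ are bounded above and below uniformly in $L$ in the harmonic limit. The mode $m_\perp=0$ dominates $\theta_1$ and gives $|\theta_1|\asymp e^{-\alpha_0L}$. ∎

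The observable in (b) vanishes in local equilibrium. It is even under time reversal and under reflection about its own center. A local law insensitive to the direction of the gradient would make it $O(\epsilon^2)$, whereas it is of order $\epsilon$. Thus (1) cannot hold at every site for every such observable.

The last assertion shows that the coefficients admit no bound uniform in size and temperature. It concerns the ballistic limit, however, and is distinct from the linear growth seen in [1] at fixed $T$.

## VI. Discussions

We have derived the expansion (1) from the dynamics of the two Hamiltonians for which it was proposed, at arbitrary coupling. On a finite lattice, fractional powers and logarithms of the temperature difference are excluded at every order. In the FPU model the dependence is analytic throughout the physical range. In $\phi^4$ theory every response coefficient is finite in spite of the breathers, and the $n$th grows at most like $C^n(n!)^{L/2+1}$.

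Several questions remain. We have not proved that $C_{LE}$ and $C_{LR}$ themselves are nonzero, that they are comparable, or that they grow linearly with $L$. Our constants depend on the size, so a non-analytic law in the bulk limit is not excluded. For $\phi^4$ theory we do not know whether the series converges. Beyond the times in (5), our statement there is conditional on a steady state with bounded moments. Finally, the proofs use the noise at the boundaries and do not cover deterministic thermostats.
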